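\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title{The Global Stability Threshold of a Noisy Consensus Model\\ in Opinion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the noise level at which the uniform state of the mean-field noisy Hegselmann--Krause model becomes globally stable. Let $R$ be the confidence radius, $2\ell$ the length of the opinion circle, $\sigma$ the noise, and $\Lambda=\log(e\ell/R)$. For all $0<R<\ell$, every solution converges exponentially to the uniform state if $R^2/\sigma^2\le\Lambda+\frac32\log\Lambda$, and this fails once $R^2/\sigma^2$ exceeds that bound by $4$. For small $R/\ell$ we obtain a necessary and sufficient condition. The threshold is a fold at which exactly two clustered states appear, one stable and one unstable, and we compute it up to an error $O((R/\ell)^{2/9})$.
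\end{abstract}

\section{Introduction}

In a bounded-confidence model, an agent is influenced only by opinions close to its own. The noisy version of the Hegselmann--Krause (\emph{HK}) model \cite{HK} describes $N$ such agents by
\[
dx_i=-\frac1N\sum_{j:\,|x_i-x_j|\le R}(x_i-x_j)\,dt+\sigma\,dW^{(i)}_t ,
\]
where the $W^{(i)}$ are independent Brownian motions. Attraction gathers opinions into clusters, and noise disperses them. Take $U=[-\ell,\ell]$ with periodic boundary conditions and $0<R<\ell$. As $N\to\infty$, the density of opinions solves \cite{GPY}
\begin{equation}\label{eq:HK}
\rho_t-\frac{\sigma^2}{2}\rho_{xx}=(\rho G_\rho)_x,\qquad
G_\rho(x,t)=\int_{x-R}^{x+R}(x-y)\rho(y,t)\,dy .
\end{equation}
We call the uniform state $1/2\ell$ \emph{globally stable} if $\rho(t)\to1/2\ell$ in $L^2(U)$ for every initial probability density $\rho_0\in L^2(U)$. Chazelle, Jiu, Li and Wang \cite{CJLW} proved that \eqref{eq:HK} is well posed, and that solutions with $H^3$ data converge exponentially to $1/2\ell$ when
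\begin{equation}\label{eq:old}
\sigma^2>\frac{2\ell}{\pi}\Big(2R+\frac{R^2}{\sqrt3\,\ell}\Big).
\end{equation}
The uniform state is linearly stable in a much larger region, whose boundary for small $R/\ell$ is $\sigma^2\approx2R^3/3\ell$. This paper finds the boundary of global stability between the two.

The phase diagram was explored numerically and by formal asymptotics in \cite{WLEC}, where clusters are approximated by Gaussians. Hysteresis was observed for a Gaussian kernel in \cite{MA}. The rigorous theory of McKean--Vlasov equations on the torus \cite{CP,CGPS} provides high-temperature criteria and studies the transition at which the uniform state stops minimizing the free energy. For the kernel of \eqref{eq:HK}, Gerber, Gvalani, Hairer, Pavliotis and Schlichting \cite{GGHPS} proved that this transition is discontinuous at short range and that nonuniform minimizers are single clusters. They also derived, heuristically, the exponential rate at which a cluster leaks mass. Mun and Rosenzweig \cite{MR1} determined when the transition is continuous for the related kernel $(R-|x|)_+^2$.

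Global stability requires more than minimality, because every nonconstant steady state obstructs it. The closest general result on steady states is \cite[Proposition 2.3]{MR2}: the uniform state is the only one up to half the coupling at which it stops being a minimizer. That criterion can give the leading term of the threshold below, but not the next one; see Remark~\ref{rem:half}.

\paragraph{Main Results.} Set
\[
s=\frac{R^2}{\sigma^2},\qquad \lambda=\frac{\ell}{R}>1,\qquad \Lambda=1+\log\lambda,\qquad S=\Lambda+\frac32\log\Lambda .
\]
For \emph{every} $0<R<\ell$, we prove that the uniform state is
\begin{equation}\label{eq:window}
\text{globally stable if } s\le S,\qquad\text{not globally stable if } s\ge S+4 .
\end{equation}
In the first case solutions converge at the exponential rate of the linearized equation. Condition \eqref{eq:old} forces $s<1$, whereas $S>1$ and $S\to\infty$ as $R/\ell\to0$.

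For small $R/\ell$ we close the window in \eqref{eq:window}. There is a number $s_*$ such that the uniform state is globally stable \emph{if and only if} $s<s_*$, and
\begin{equation}\label{eq:sharp}
s_*=\min_{a\ge3/2}\Big\{a+2\sqrt{e/\pi}\,\lambda\,a^{3/2}e^{-a}\Big\}+O(\lambda^{-2/9})
=S+\frac12\log\frac{4e}{\pi}+O\Big(\frac{\log\Lambda}{\Lambda}\Big).
\end{equation}
We also find all steady states for $s\le(2-\epsilon)\Lambda$, a range in which the factor $2$ is optimal. We do not compute how small $R/\ell$ must be. For the remaining radii we prove \eqref{eq:window}, but we do not prove that a single threshold lies inside the window.

Section~\ref{sec:stab} proves the first half of \eqref{eq:window}. Its main step is Jensen's inequality, applied to the part of a steady state that lies above its minimum. Section~\ref{sec:exist} proves the second half. Section~\ref{sec:small} constructs the branch of clustered states, shows that there are no others, and collects the results in Theorem~\ref{thm:main}.

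\paragraph{Notation.} Let $L=2\lambda>2$, $b=2s$ and $\T=\mathbb R/L\mathbb Z$, and let $|x|$ be the distance from $x$ to $0$ in $\T$. Put
\[
K(x)=\tfrac12(1-|x|^2)_+,\qquad\text{so that}\qquad 0\le K\le\tfrac12,\quad |K'|\le1,\quad\int K=\tfrac23 .
\]
The function $m(x,t)=bR\rho(Rx,bt)$ solves
\begin{equation}\label{eq:m}
m_t=m_{xx}-(m\,K'*m)_x\quad\text{on }\T,\qquad\int m=b .
\end{equation}
Unmarked integrals and norms are over $\T$. The constants $c,C>0$, and those in $O(\cdot)$, are absolute unless a dependence is shown.

We use the following results of \cite{CJLW}. Each probability density $\rho_0\in L^2$ generates a unique global weak solution, which is nonnegative and continuous in time with values in $L^2$. If $\rho_0\in H^j$, the solution lies in $L^\infty(0,T;H^j)\cap L^2(0,T;H^{j+1})$ for all $T$. Restarting at suitable positive times shows that every solution is smooth for $t>0$. It is then positive by the strong maximum principle.

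\section{Global Stability via A Priori Estimates}\label{sec:stab}

For a stationary solution of \eqref{eq:m}, the flux $m(\log m-K*m)'$ is constant. Dividing by $m$ and integrating shows that the constant is zero. The steady states are therefore the solutions of
\begin{equation}\label{eq:steady}
m=z\,e^{K*m},\qquad z>0\text{ constant}.
\end{equation}
We first reduce global stability to a question about \eqref{eq:steady}. This is the standard argument with the free energy
\[
F(m)=\int m\log m-\frac12\int m\,K*m .
\]

\begin{lemma}\label{lem:limit}
For every solution of \eqref{eq:m} there are times $t_n\to\infty$ such that $m(t_n)$ converges uniformly to a steady state $m_\infty$ of mass $b$, with $F(m_\infty)\le F(m(0))$.
\end{lemma}

\begin{proof}
The functional $F$ is bounded below and $L^2$-continuous on nonnegative functions of mass $b$. For $t>0$,
\[
\frac{dF}{dt}=-D,\qquad D=\int m\,|(\log m-K*m)_x|^2 .
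\]
Choose $t_n\to\infty$ with $D(t_n)\to0$. Since $\int m_x^2/m\le2D+2b^3$, the functions $\sqrt{m(t_n)}$ are bounded in $H^1$, and a subsequence converges uniformly. Moreover $\|m_x-mK'*m\|_1\le\sqrt{bD}$. The limit thus solves $m'=mK'*m$, which gives \eqref{eq:steady}. The bound on $F$ follows from its monotonicity.
\end{proof}

Let $k=\pi/\lambda\in(0,\pi)$ be the lowest frequency on $\T$, and define
\[
\widehat K(\xi)=2\int_0^1x\,\frac{\sin\xi x}{\xi}\,dx=\frac{2(\sin\xi-\xi\cos\xi)}{\xi^3},\qquad
\delta=1-\frac bL\widehat K(k).
\]
Since $|\sin j\theta|\le j\sin\theta$ on $[0,\pi]$, we have $\widehat K(jk)\le\widehat K(k)\le\frac23$ for all integers $j\ge1$ (compare \cite[Lemma 2.1]{GGHPS}). When $\delta>0$, the slowest mode of the linearization of \eqref{eq:m} therefore decays at rate $\delta k^2$. In the time variable of \eqref{eq:HK} this rate is
\begin{equation}\label{eq:rate}
\kappa=\frac{\delta k^2}{b}=\frac{\pi^2\sigma^2}{2\ell^2}-\frac{\sin k-k\cos k}{\pi}.
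\end{equation}

\begin{proposition}\label{prop:criterion}
Suppose that $\delta>0$ and that there is no nonconstant steady state of mass $b$. Then every solution of \eqref{eq:HK} satisfies
\begin{equation}\label{eq:decay}
\|\rho(t)-1/2\ell\|_{L^2(U)}\le C(\rho_0,R,\ell,\sigma)\,e^{-\kappa t},\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi=m-b/L$ and $y=\|\psi\|_2$. We have $\|K'*\psi\|_\infty\le y$ and $ky\le\|\psi_x\|_2$. Hence
\[
\frac12\frac{d}{dt}y^2=-\|\psi_x\|_2^2+\frac bL\int\psi_x\,K*\psi_x+\int\psi_x\,\psi\,K'*\psi
\le-\Big(\delta-\frac yk\Big)\|\psi_x\|_2^2 .
\]
By Lemma~\ref{lem:limit}, $y<\delta k/2$ at some time. From then on $y$ is nonincreasing and $y'\le-(\delta k^2-ky)y$. Thus $y$ decays exponentially, so it is integrable in time. Gr\"onwall's inequality now gives $y\le\mathrm{const}\cdot e^{-\delta k^2t}$.
\end{proof}

The next estimate is a necessary condition for the existence of a cluster. Define
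\[
\gamma(a)=\int_0^1\sqrt t\,e^{a(1-t)}\,dt .
\]

\begin{lemma}\label{lem:jensen}
If there is a nonconstant steady state of mass $b=2s$, then $\lambda\le(s-a)\gamma(a)$ for some $a\in(0,s)$.
\end{lemma}

\begin{proof}
Let $m$ be such a state, and put
\begin{equation}\label{eq:excess}
\underline m=\min m,\qquad\mu=m-\underline m,\qquad M=\int\mu\in(0,b),\qquad w=K*\mu\ge0 .
\end{equation}
By \eqref{eq:steady},
\begin{equation}\label{eq:mu}
m=\underline m\,e^{w-\min w},\qquad\text{so}\qquad\mu\le\underline m\,(e^w-1).
\end{equation}
Jensen's inequality for the probability density $\mu/M$ gives
\[
e^{w(x)}-1\le\frac1M\int\big(e^{MK(x-y)}-1\big)\mu(y)\,dy .
\]
Integrate in $x$ and write $M=2a$. Then
\[
M\le\underline m\int(e^{MK}-1)=2\underline m\int_0^1\!\!\int_{x^2}^1a\,e^{a(1-t)}\,dt\,dx=\underline m\,M\gamma(a).
\]
Since $\underline m=(b-M)/L=(s-a)/\lambda$, the lemma follows.
\end{proof}

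\begin{lemma}\label{lem:calc}
For all $\lambda>1$ and $a\ge0$ we have $(S-a)\gamma(a)<\lambda$.
\end{lemma}

\begin{proof}
We use $\lambda=e^{\Lambda-1}$, the inequality $y\le e^{y-1}$, and
\begin{equation}\label{eq:gamma}
\gamma(a)\le\frac{\sqrt\pi}{2}\,a^{-3/2}e^a .
\end{equation}

Suppose that $a\le3$. The function $\gamma$ is log-convex, $\gamma(0)=\frac23$, and $\gamma(3)<3.5<\frac23e^{9/5}$ by \eqref{eq:gamma}. Hence $\gamma(a)\le\frac23e^{3a/5}$. Also $S-a\le\frac53e^{3(S-a)/5-1}$. Therefore
\[
(S-a)\gamma(a)\le\frac{10}9\,\Lambda^{9/10}e^{-2\Lambda/5}\,\lambda\le\frac{10}9\Big(\frac9{4e}\Big)^{9/10}\lambda<\lambda .
\]

Suppose that $a\ge3$. By \eqref{eq:gamma} it suffices to show that $S-a\le\lambda a^{3/2}e^{-a}$. If $a\ge\Lambda$, this follows from $S-a\le e^{S-a-1}=\lambda\Lambda^{3/2}e^{-a}$. If $t=\Lambda-a>0$, then
\[
S-a=t+\tfrac32\log(a+t)\le\tfrac32(t+\log a)\le\tfrac32e^t\log a\le e^{t-1}a^{3/2}=\lambda a^{3/2}e^{-a}.
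\]
Here we used $1\le\log a\le\frac2{3e}a^{3/2}$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $0<R<\ell$ and $s\le S$. Then $\kappa>0$, and \eqref{eq:decay} holds for every initial probability density in $L^2(U)$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:jensen} and~\ref{lem:calc} exclude nonconstant steady states. Lemma~\ref{lem:calc} with $a=0$ gives $\delta\ge1-2s/3\lambda>0$. Apply Proposition~\ref{prop:criterion}.
\end{proof}

\subsection*{Physical Significance of Theorem~\ref{thm:stable}}

A cluster of mass $M$ loses agents at a rate that is exponentially small in $M$, and it must recover them from a background of undecided agents. Lemma~\ref{lem:jensen} says that this background needs density at least $1/\gamma(M/2)$. Cluster and background share a fixed total mass, so on a long circle there is not enough for both. Enlarging the opinion space thus makes consensus harder to sustain, although \eqref{eq:old} becomes more restrictive as $\ell$ grows.

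For example, let $R=\ell/100$. Condition \eqref{eq:old} requires $\sigma>11.3R$, and linear stability is lost near $\sigma=0.08R$. By \eqref{eq:window}, the uniform state is globally stable for $\sigma\ge0.35R$ and is not for $\sigma\le0.28R$.

\section{Existence of Clustered States}\label{sec:exist}

We now show that Theorem~\ref{thm:stable} is optimal up to an additive constant. Throughout this section $s\ge S+4>5$. We write $P=\sqrt{\pi/s}$ and note that
\begin{equation}\label{eq:gauss}
\int_{-1}^1e^{-sx^2}dx\ge0.99\,P .
\end{equation}

\begin{proposition}\label{prop:moderate}
If $\lambda\le100$ and $s\ge S+4$, there is a nonconstant steady state of mass $b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limit} it suffices to find $m\ge0$ in $L^2$, of mass $b$, with $F(m)<F(b/L)$.

Suppose that $\lambda\le2$, so $k\in[\pi/2,\pi)$. The function $\sin k-k\cos k-k^2/\pi$ has derivative $k(\sin k-2/\pi)$. On $[\pi/2,\pi]$ it therefore increases and then decreases. Its values at the endpoints are $1-\pi/4$ and $0$, so it is nonnegative. This gives $\delta\le1-b/\pi^2<0$. Hence $m=(b/L)(1+\eta\cos kx)$ has the required property for small $\eta\ne0$.

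Suppose that $2\le\lambda\le100$. Take $m=be^{-sx^2}/Z$ on $[-\lambda,\lambda]$, where $Z=\int_{-\lambda}^\lambda e^{-sx^2}dx\ge0.99P$. Since $K(x-y)\ge\frac12(1-(x-y)^2)$, the second moments in the two terms of $F$ cancel, and
\[
F(m)\le b\Big(\log\frac bZ-\frac s2\Big),\qquad F(b/L)=b\Big(\log\frac bL-\frac s{3\lambda}\Big).
\]
As $\log(4/\pi)-2\log0.99<0.27$, it is enough that
\begin{equation}\label{eq:H}
H:=s\Big(1-\frac2{3\lambda}\Big)-\log s-2\log\lambda>0.27 .
\end{equation}
Since $H$ increases with $s$, we may take $s=S+4$ and regard $H$ as a function of $\Lambda\ge1+\log2$. Then $s>6$, $s'<2$, $s'/s\le1/\Lambda$ and $s''=-3/(2\Lambda^2)>-1$. Consequently
\[
(s-\log s)''=s''(1-1/s)+(s'/s)^2<0,\qquad(se^{-\Lambda})''=(s-2s'+s'')e^{-\Lambda}>0 .
\]
So $H$ is concave in $\Lambda$. At $\lambda=2$ we have $s=6.483\ldots$ and $H>1.06$. At $\lambda=100$ we have $s=12.190\ldots$ and $H>0.39$. This proves \eqref{eq:H}.
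\end{proof}

\begin{remark}\label{rem:half}
The implication from \eqref{eq:H} to $F(m)<F(b/L)$ holds for all $\lambda\ge2$ and $s\ge5$. The uniform state has therefore stopped minimizing $F$ by $s=2\Lambda+\log\Lambda+O(1)$. Hence the criterion of \cite{MR2} cannot reach beyond $s=\Lambda+\frac12\log\Lambda+O(1)$.
\end{remark}

For large $\lambda$ the test \eqref{eq:H} is too weak, and we use a fixed point argument. Let $q=1-2K=\min(|x|^2,1)$. Call a function on $\T$ \emph{unimodal} if it is nonnegative, even, and nonincreasing on $[0,\lambda]$. If $m$ is unimodal, then so is $K*m$, because $K(x-y)\ge K(x+y)$ for $x,y\in[0,\lambda]$.

\begin{lemma}\label{lem:well}
Let $\lambda\ge100$, let $m$ be bounded and unimodal, and put $\phi=K*m(0)-K*m$. Then
\[
2\phi(x)\ge x^2\Big(\int m-3\int qm\Big)\qquad\text{for }|x|\le5/6 .
\]
\end{lemma}

\begin{proof}
The inequality is linear in $m$, and $m$ is a superposition of the functions $\one_{[-h,h]}/2h$. It suffices to treat these, with $x\ge0$. If $h\ge1$, then $\int qm\ge\frac13$ and the claim follows from $\phi\ge0$. If $h\le1$, then $\int qm=h^2/3$ and
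\[
2\phi(x)=\frac1{2h}\int_0^x\big(q(h+t)-q(h-t)\big)dt=x^2-\frac{d^2(1+d/3)}{2h},\qquad d=(x+h-1)_+ .
\]
We must show that $d^2(1+d/3)\le2x^2h^3$. If $d>0$, then $h>\frac16$, $d\le\frac56$ and $d/x=1-(1-h)/x\le(6h-1)/5$. Moreover $32h^3-(6h-1)^2=(2h-1)^2(8h-1)\ge0$. Hence $d^2(1+d/3)\le\frac{32}{25}\cdot\frac{23}{18}x^2h^3\le2x^2h^3$.
\end{proof}

\begin{proposition}\label{prop:large}
If $\lambda\ge100$ and $s\ge S+4$, there is a nonconstant steady state of mass $b$.
\end{proposition}

\begin{proof}
Here $b\ge24$. Let $\mathcal C$ be the set of continuous unimodal functions with $\int m=b$ and $\int qm\le2$. It is a nonempty closed convex subset of $C(\T)$, and it contains no constant. The map
\[
\mathcal Tm=\frac{b\,e^{u}}{\int e^{u}}=\frac{b\,e^{-\phi}}{\int e^{-\phi}},\qquad u=K*m,\quad\phi=u(0)-u,
\]
is continuous and preserves mass and unimodality. Its range is relatively compact because $0\le u\le b/2$ and $|u'|\le b$. By Schauder's theorem it remains to prove
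\begin{equation}\label{eq:invariant}
b\int qe^{-\phi}\le2\int e^{-\phi}\qquad\text{for }m\in\mathcal C .
\end{equation}
Since $K''\ge-1$ and $u$ is even, $\phi(x)\le sx^2$. By \eqref{eq:gauss}, the right side of \eqref{eq:invariant} is at least $1.98P$.

We split the left side into three parts. Lemma~\ref{lem:well} gives $\phi\ge(b-6)x^2/2$ for $|x|\le\frac56$, and $\phi$ is nondecreasing in $|x|$. Hence
\begin{align*}
b\int_{|x|\le5/6}qe^{-\phi}&\le\Big(\frac b{b-6}\Big)^{3/2}P\le1.54P,\\
b\int_{5/6\le|x|\le2}qe^{-\phi}&\le\frac{7\,b^{3/2}}{3\sqrt{2\pi}}\,e^{-25(b-6)/72}P\le0.22P .
\end{align*}
Both coefficients decrease for $b\ge24$, and we evaluated them at $b=24$.

For $|x|\ge2$, only the mass in $\{|y|\ge1\}$ contributes to $u(x)$, and this mass is at most $2$. So $u\le1$ there, and $\int_{|x|\ge2}u\le\frac43$. Using $e^u\le1+2u$, we get $\int_{|x|\ge2}e^u\le L-4+\frac83\le L$. Since $u(0)\ge s-1$,
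\[
b\int_{|x|\ge2}qe^{-\phi}\le\frac4{\sqrt\pi}\,\lambda s^{3/2}e^{1-s}P\le\frac{4e^{-4}}{\sqrt\pi}\Big(\frac{S+4}\Lambda\Big)^{3/2}P\le0.14P .
\]
In the last step, $(S+4)/\Lambda$ decreases in $\Lambda$ and is below $2.18$ at $\lambda=100$. The three parts add up to at most $1.90P$, which proves \eqref{eq:invariant}.
\end{proof}

Propositions~\ref{prop:moderate} and~\ref{prop:large} together give the second half of \eqref{eq:window}.

\begin{theorem}\label{thm:unstable}
If $0<R<\ell$ and $s\ge S+4$, then \eqref{eq:HK} has a nonconstant steady state. In particular, the uniform state is not globally stable.
\end{theorem}

\section{The Exact Threshold for Small Radii}\label{sec:small}

Let $I=\{|x|\le\frac12\}$. On $I\times I$ the kernel $K(x-y)$ is a quadratic polynomial, which explains the Gaussian profiles found formally in \cite{WLEC,GGHPS}. We use this fact to parametrize clusters by their mass $A$ in $I$. Define
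\[
z_0(A)=\sqrt{\frac e{2\pi}}\,A^{3/2}e^{-A/2}.
\]
Below, $A_1$ is a large absolute constant, which we may enlarge finitely many times.

\begin{proposition}\label{prop:branch}
For every $L>2$ there is a family of even nonconstant steady states $m_A=z(A)e^{K*m_A}$, $A\ge A_1$, depending analytically on $A$, with the following properties.
\begin{enumerate}
\item[(i)] $\int_Im_A=A$, $\ m_A\le CA^{3/2}e^{-Ax^2/2}$ on $I$, and $m_A\le e^{-A/9}$ outside $I$.
\item[(ii)] The constant $z(A)$ and the total mass $B(A)=\int m_A$ satisfy
\[
z=z_0(1+\theta_0),\qquad B=A+Lz_0(1+\theta_1)+\theta_2,
\]
where each $\theta_i$ and its first two derivatives are $O(e^{-A/9})$, uniformly in $L$.
\item[(iii)] If $m$ is a steady state with $\int_Ixm=0$, $\ A:=\int_Im\ge A_1$ and $\|K*(m\one_{I^c})\|_\infty\le\frac1{16}$, then $m=m_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
To obtain the bounds on derivatives, we let $A$ be complex. Fix a real $a\ge A_1$ and put $\eta=e^{-a/9}$. For $|A-a|<1$ and $v\in C(\T;\mathbb C)$ with $\|v\|_\infty<\frac18$, define successively
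\begin{gather*}
Z=\int_Ie^{-Ax^2/2+v},\qquad p=\frac AZ\,e^{-Ax^2/2+v}\,\one_I,\qquad\tau=\int_Ix^2p,\\
z=\frac AZ\,e^{(\tau-A)/2},\qquad f=z\,e^{K*p+v}\,\one_{I^c},\qquad\Phi_A(v)=K*f .
\end{gather*}
On $I$ we have $e^{-Ax^2/2+v}=e^{-ax^2/2}e^\zeta$ with $|\zeta|\le\frac14$, and so $\operatorname{Re}e^\zeta\ge\frac34$. It follows that
\[
|Z|\ge ca^{-1/2},\qquad|p|\le Ca^{3/2}e^{-ax^2/2},\qquad|\tau|\le C,\qquad|z|\le Ca^{3/2}e^{-a/2}.
\]
Since $\int p=A$ and $|K'|\le1$, we have $|K*p-AK|\le\int|y||p(y)|\,dy\le C\sqrt a$. Outside $I$ we have $K\le\frac38$. Therefore
\begin{equation}\label{eq:f}
\|\Phi_A(v)\|_\infty\le\|f\|_\infty\le Ca^{3/2}e^{-a/8+C\sqrt a}\le\eta .
\end{equation}
The map $\Phi_A(v)$ is holomorphic in $(A,v)$. By \eqref{eq:f} and Cauchy's estimate, it maps the ball $\|v\|_\infty\le\frac1{16}$ into itself with Lipschitz constant at most $16\eta<\frac12$. It thus has a unique fixed point $v_A$ in that ball, and $\|v_A\|_\infty\le\eta$. As the uniform limit of the iterates $\Phi_A^n(0)$, the fixed point is holomorphic in $A$, even in $x$, and real when $A$ is real.

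For real $A$, take $v=v_A$ and put $m_A=p+f$, so that $K*m_A=K*p+v$. Equation \eqref{eq:steady} holds outside $I$ by the definition of $f$. Since $\int xp=0$,
\begin{equation}\label{eq:quad}
K*p(x)=\tfrac12(A-\tau-Ax^2)\qquad\text{for }x\in I,
\end{equation}
so \eqref{eq:steady} holds on $I$ as well. The bounds above, with $a=A$, give (i). In particular $m_A$ is nonconstant.

Conversely, let $m$ be as in (iii), and put $v=K*(m\one_{I^c})$. Identity \eqref{eq:quad} holds for $m\one_I$, with $\tau=\int_Ix^2m$. Then \eqref{eq:steady} on $I$ shows that $m\one_I$ and the constant in \eqref{eq:steady} are the $p$ and $z$ defined above. Outside $I$ it shows that $m\one_{I^c}=f$. Hence $v=\Phi_A(v)$, and (iii) follows from uniqueness.

For (ii), return to $|A-a|<1$ with $v=v_A$. We have $e^v=1+O(\eta)$, and the Gaussian integrals over $\mathbb R\setminus I$ are $O(e^{-a/8})$. Hence
\[
Z=\sqrt{2\pi/A}\,(1+O(\eta)),\qquad\tau=1+O(\eta),\qquad z=z_0(A)(1+O(\eta)).
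\]
Let $J=\{|x|\le\frac32\}$. Outside $J$ we have $K*p=0$, so
\[
B=A+\int f=A+z\int e^v+\Big(\int_Jf-z\int_Je^v\Big).
\]
Here $\int e^v=L(1+O(\eta))$, and the bracket is $O(\eta)$. This gives (ii) with functions $\theta_i$ that are holomorphic and $O(\eta)$ on the disc. Cauchy's estimate bounds their derivatives at $A=a$.
\end{proof}

Next we show that, at low mass, this branch contains every nonconstant steady state. No symmetry or minimality is assumed.

\begin{lemma}\label{lem:all}
Let $0<\epsilon\le1$, and let $L$ be sufficiently large in terms of $\epsilon$. Then every nonconstant steady state of mass $b\le(4-\epsilon)\log L$ is a translate of some $m_A$.
\end{lemma}

\begin{proof}
Consider any sequence of such states with $L\to\infty$. It suffices to show that, along a subsequence, suitable translates satisfy the hypotheses of Proposition~\ref{prop:branch}(iii). We use the notation \eqref{eq:excess}, and translate so that $W:=\max w=w(0)$.

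\emph{Step 1: the excess mass lies where $w$ is nearly maximal.} By \eqref{eq:mu} we have $\mu\le\underline m\,we^w$, and $\int w=\frac23M$. Integration gives $e^W\ge1/\underline m\ge L/b$. Since $W\le b/2$, it follows that
\begin{equation}\label{eq:W}
b\to\infty,\qquad\liminf\frac Wb\ge\frac1{4-\epsilon}>\frac14 .
\end{equation}
From $|(\log m)'|\le b$ we get $b\ge m(0)\int_{-1}^1e^{-b|x|}dx$, so $m(0)\le b^2$. Also $\min w\le2M/3L\le1$. Hence $\underline m\,e^W\le eb^2$ by \eqref{eq:mu}. For each fixed $\eta>0$ we conclude that
\begin{equation}\label{eq:level}
\int_{\{w\le W-\eta b\}}\mu\le eb^2e^{-\eta b}\int w\le2b^3e^{-\eta b}\to0 .
\end{equation}

\emph{Step 2: it concentrates at one point.} If $|x|\ge2$, then $K(x-y)K(y)=0$ for all $y$, so $w(x)+W\le b/2$. By \eqref{eq:W}, the set $\{|x|\ge2\}$ lies in $\{w\le W-\eta b\}$ for some fixed $\eta>0$, once $L$ is large. Identify $\T$ with $[-L/2,L/2)$. Along a subsequence, $\mu/b$ converges weakly to a measure $\nu$ on $[-2,2]$ of mass at most $1$, and $w/b\to K*\nu$ locally uniformly on $\mathbb R$. Thus
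\[
\omega:=K*\nu(0)=\max K*\nu>\tfrac14,
\]
and \eqref{eq:level} shows that $K*\nu=\omega$ on the support of $\nu$.

Let $x_0$ be the leftmost point of the support. The right derivative of $K*\nu$ at $x_0$ equals $\int_{[x_0,x_0+1]}(y-x_0)\,d\nu(y)$. It cannot be positive, since $x_0$ is a maximum point. So $\nu((x_0,x_0+1])=0$, and therefore $\nu(\{x_0\})=2\omega>\frac12$. By symmetry, the rightmost point also carries mass more than $\frac12$. The two points must coincide. As $K*\nu$ is maximal at $0$, the measure $\nu$ is a point mass $2\omega$ at $0$.

\emph{Step 3: centering.} We now know that $w/b\to2\omega K$ on $[-2,2]$. So $\{|x|\ge\frac14\}$ eventually lies in $\{w\le W-\eta b\}$ for some fixed $\eta>0$, and \eqref{eq:level} gives $\int_{|x|\ge1/4}\mu\to0$. The continuous function
\[
y\mapsto\frac1b\int_Ix\,m(x+y)\,dx=\frac1b\int_Ix\,\mu(x+y)\,dx
\]
tends to $\mp\omega/2$ at $y=\pm\frac14$. It therefore vanishes at some $|y|\le\frac14$. Move this point to the origin. Then $\int_Ixm=0$, $\int_Im\to\infty$ and $\int_{I^c}\mu\to0$. Finally, $\|K*(m\one_{I^c})\|_\infty\le\frac23\underline m+\frac12\int_{I^c}\mu\to0$.
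\end{proof}

Counting steady states is now a question about the function $B$.

\begin{lemma}\label{lem:fold}
For large $L$ there is $A_*>A_1$ such that $B'<0$ on $[A_1,A_*)$ and $B'>0$ on $(A_*,\infty)$. Moreover $B(A_1)\ge cL$, $B(A)\to\infty$ as $A\to\infty$, and $s_*:=B(A_*)/2$ satisfies \eqref{eq:sharp}. Distinct values of $A$ give states that are not translates of one another.
\end{lemma}

\begin{proof}
Write $y=Lz_0(A)$. Proposition~\ref{prop:branch}(ii) gives
\[
B'=1-\big(\tfrac12+O(A^{-1})\big)y+O(e^{-A/9}),\qquad B''=\big(\tfrac14+O(A^{-1})\big)y+O(e^{-A/9}).
\]
At any zero of $B'$ we have $y=2+O(A^{-1})$, and hence $B''>0$ if $A_1$ is large. So $B'$ has at most one zero. It has one, because $B'(A_1)<0$ for large $L$ and $B'\to1$ as $A\to\infty$. The claims about $B(A_1)$ and the limit of $B$ are immediate from Proposition~\ref{prop:branch}(ii).

The relation $y=2+O(A_*^{-1})$ yields
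\begin{equation}\label{eq:Astar}
A_*=2\log L+3\log A_*+\log\frac e{8\pi}+O(A_*^{-1}),\qquad B(A_*)=A_*+2+O(A_*^{-1}).
\end{equation}
In particular $A_*\ge2\log L$ and $A_*=2\Lambda+O(\log\Lambda)$. Substituting this and $\log L=\Lambda-1+\log2$ into \eqref{eq:Astar} gives the last expression in \eqref{eq:sharp}.

Let $B_0=A+Lz_0(A)$. On $[3,A_1]$ we have $B_0\ge cL$. The argument above, with $\theta_i=0$, then shows that the minimizer of $B_0$ on $[3,\infty)$ also satisfies $y=O(1)$ and $A\ge2\log L$. At both minimizers, $|B-B_0|\le Ce^{-A/9}\le CL^{-2/9}$. Hence $B(A_*)=\min_{A\ge3}B_0+O(L^{-2/9})$. With $A=2a$, this is the first equality in \eqref{eq:sharp}.

Finally, $z'/z=-\frac12+O(A^{-1})<0$, and the constant $z$ in \eqref{eq:steady} is invariant under translation.
\end{proof}

It remains to decide which states are stable. The second variation of $F$ at a steady state $m$, in the direction $mg$, is
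\[
Q(g)=\langle g,(1-\mathcal K)g\rangle_{L^2(m\,dx)},\qquad\mathcal Kg=K*(mg).
\]
We call $m$ \emph{linearly stable} if $Q\ge0$ on $X=\{g:\int mg=0\}$, with equality only for multiples of the translation mode $m'/m$. We call it \emph{linearly unstable} if $Q$ takes a negative value on $X$. The following is a version of the slope criterion for solitary waves \cite{GSS}.

\begin{proposition}\label{prop:slope}
The state $m_A$ is linearly stable if $B'(A)>0$ and linearly unstable if $B'(A)<0$.
\end{proposition}

\begin{proof}
Write $m=m_A$. The operator $\mathcal K$ is compact and self-adjoint on $L^2(m\,dx)$, and $\mathcal K(m'/m)=m'/m$. The Rayleigh quotient of $\one_I$ is $A/2-\tau>1$, so $\mathcal K$ also has an eigenvalue greater than $1$.

If $\int_Img=\int_Ixmg=0$, then $I\times I$ contributes nothing to $\langle g,\mathcal Kg\rangle$, because $K(x-y)$ is quadratic there. By Young's inequality and Proposition~\ref{prop:branch}(i), the rest is at most
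\[
\tfrac43\Big(\sup_{I^c}m\cdot\sup m\Big)^{1/2}\langle g,g\rangle\le\tfrac12\langle g,g\rangle .
\]
So at most two eigenvalues, counted with multiplicity, exceed $\frac12$. Thus $1-\mathcal K$ has exactly one negative eigenvalue, and its kernel is spanned by $m'/m$.

Let $h=\partial_A\log m_A$. Differentiating \eqref{eq:steady} gives $(1-\mathcal K)h=z'/z$, a negative constant. Hence $h$ is $Q$-orthogonal to $X$, and $Q(h)=(z'/z)B'(A)$. Since $\int mh=B'(A)\ne0$, the whole space is $\mathbb Rh\oplus X$.

If $B'>0$, then $Q(h)<0$, so $h$ accounts for the only negative direction and $Q\ge0$ on $X$. Any $g\in X$ with $Q(g)=0$ is then $Q$-orthogonal to both $X$ and $h$, so it lies in the kernel of $1-\mathcal K$. If $B'<0$, then $Q(h)>0$, and $Q$ must take a negative value on $X$.
\end{proof}

We can now state the results of the paper together.

\begin{theorem}\label{thm:main}
Let $0<R<\ell$ and $\sigma>0$, and put $s=R^2/\sigma^2$, $\Lambda=\log(e\ell/R)$ and $S=\Lambda+\frac32\log\Lambda$.
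\begin{enumerate}
\item[(i)] (All radii) If $s\le S$, the uniform state is globally stable, and \eqref{eq:decay} holds with the rate $\kappa>0$ of \eqref{eq:rate}. If $s\ge S+4$, it is not globally stable.
\item[(ii)] (Exact threshold) There is an absolute constant $\lambda_0$ such that, for $\ell/R\ge\lambda_0$, the uniform state is globally stable if and only if $s<s_*$. The number $s_*$ depends only on $\ell/R$ and satisfies \eqref{eq:sharp}. For $s<s_*$, \eqref{eq:decay} holds with $\kappa>0$. For every $s>s_*$, there is a linearly stable nonconstant steady state.
\item[(iii)] (Exact count) Let $0<\epsilon<1$, let $\ell/R$ be sufficiently large in terms of $\epsilon$, and let $s\le(2-\epsilon)\Lambda$. Up to translation, there is no nonconstant steady state if $s<s_*$, exactly one if $s=s_*$, and exactly two if $s>s_*$. In the last case the one with more mass in its cluster is linearly stable, and the other is linearly unstable.
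\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorems~\ref{thm:stable} and~\ref{thm:unstable}.

For large $L$ we have $2s_*<3\log L$ by \eqref{eq:sharp}. If $s<s_*$, Lemma~\ref{lem:all} with $\epsilon=1$ and Lemma~\ref{lem:fold} exclude nonconstant steady states. Also $\delta\ge1-2b/3L>0$, so Proposition~\ref{prop:criterion} applies. If $s\ge s_*$, then $B(A)=2s$ for some $A\ge A_*$, and $m_A$ is a nonconstant steady state. It is linearly stable when $s>s_*$, by Proposition~\ref{prop:slope}. This proves (ii).

In (iii) we have $b\le(4-\epsilon)\log L<B(A_1)$ for large $L$. By Lemmas~\ref{lem:all} and~\ref{lem:fold}, the nonconstant steady states modulo translation correspond bijectively to the roots of $B(A)=b$. Lemma~\ref{lem:fold} counts these roots, and Proposition~\ref{prop:slope} gives their stability.
\end{proof}

\begin{remark}
The factor $2$ in (iii) cannot be increased. If $\lambda>2$ and $s\ge2S+8$, then Theorem~\ref{thm:unstable}, applied on a circle of length $L/2$ with mass $b/2$, gives a nonconstant steady state of period $L/2$. It is not a translate of any $m_A$, since $m_A$ exceeds $1$ only on $I$.
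\end{remark}

\end{document}
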